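# Increasing unions of complex manifolds: a global classification without uniform squeezing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fornæss and Pal proved that an increasing union of bounded domains with a common squeezing constant is, in intermediate Kobayashi corank, *locally* a weak vector bundle. We prove a global theorem. Such a union fibres canonically over a holomorphic retract of a bounded domain with the same squeezing constant. It is a union of ball bundles in the normal bundle of that retract, and in corank one it is a line bundle and is Stein. We also replace uniform squeezing by two weaker pointwise conditions, and for each we determine exactly which manifolds occur.

## 1. Introduction

Let $M$ be a connected complex manifold of dimension $d$. An *exhaustion* is an increasing sequence of domains $M_n\subset M$ with union $M$. An *embedding* is an injective holomorphic map between manifolds of equal dimension. We write $\mathbb B^d(r)$ and $\Delta(r)$ for Euclidean balls and discs about $0$, omitting $r$ when $r=1$.

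The Kobayashi pseudometric and pseudodistance are $\kappa_X$ and $k_X$, normalized by $k_{\mathbb B^d}(0,z)=\operatorname{artanh}|z|$. Open Kobayashi balls are written $B_X(p,R)$. The *corank* at $p$ is the dimension of the zero set of $\kappa_M(p;\cdot)$.

If $X$ is biholomorphic to a bounded domain, its *squeezing function* $s_X(p)$ is the supremum of the $r$ for which some embedding $\psi:X\to\mathbb B^d$ satisfies $\psi(p)=0$ and $\psi(X)\supset\mathbb B^d(r)$ [DGZ1].

For arbitrary $X$, the *Fridman invariant* $e_X(p)$ is the supremum of the numbers $\tanh R$, $R\ge0$, for which some embedding $\phi:\mathbb B^d\to X$ satisfies $\phi(0)=p$ and $\phi(\mathbb B^d)\supset B_X(p,R)$. This is a normalization of the invariant in [Fr]. Taking $\phi(z)=\psi^{-1}(rz)$ gives $s_X\le e_X$.

We consider three successively weaker conditions on an exhaustion.

- **(U)** There is $r>0$ with $s_{M_n}\ge r$ on $M_n$ for all $n$.
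- **(S)** $\liminf_n s_{M_n}(p)>0$ for each $p\in M$.
- **(F)** $\liminf_n e_{M_n}(p)>0$ for each $p\in M$.

Conditions (S) and (F) require no uniformity in $p$. In (F) the $M_n$ need not embed in $\mathbb C^d$.

### Previous results

Fornæss and Sibony [FS] treated the case where all $M_n$ are copies of one hyperbolic manifold $\Omega$ with $\Omega/\operatorname{Aut}\Omega$ compact. They obtained a submersion $\pi$ onto a retract $Z$ of $\Omega$ with $\kappa_M=\pi^*\kappa_Z$; see also [AB, Theorem 4.1]. It is a weak vector bundle, and in corank one a fibre bundle with fibre $\mathbb C$.

Behrens [B] obtained analogous results for copies of one strictly pseudoconvex domain. Balakumar, Borah, Mahajan and Verma [BBMV] proved constancy of the corank, and the corank one statement, for copies of one Levi corank one domain, one smoothly bounded convex domain, or one strongly pseudoconvex polyhedral domain in $\mathbb C^2$. Related hyperbolic quotients appear in iteration theory [AB, AAG].

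For varying $M_n$, the best result I know is that of Fornæss and Pal [FP]. Assuming (U) and $M_n\Subset M_{n+1}$, they prove that the corank $m$ is constant, and that:

- if $m=d$, then $M$ is an increasing union of balls;
- if $m=0$, then $M$ is biholomorphic to a bounded domain, and $s_M\ge r$;
- if $0<m<d$, then $M$ has a *local* weak vector bundle structure.

In the last case the projection and its base depend on a chosen point of $M$.

### New results

Let $\pi:M\to Z$ be a holomorphic map to a connected manifold of dimension $d-m$. For a Hermitian holomorphic vector bundle $E$ of rank $m$, let $E_U(\varepsilon)$ be the set of vectors of length less than $\varepsilon$ over an open set $U\subset Z$.

**Definition.** A sequence of embeddings $\lambda_n:E_U(1)\to M$ is *absorbing over $U$* if:

- $\pi\circ\lambda_n$ is the bundle projection;
- for each $\varepsilon\in(0,1]$, every compact subset of $\pi^{-1}(U)$ lies in $\lambda_n(E_U(\varepsilon))$ for all large $n$.

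We call $\pi$ a *coherent weak bundle* if $Z$ is covered by open sets $U_i$ with absorbing sequences $\lambda_{i,n}:U_i\times\mathbb B^m\to M$ that are compatible in the following sense. For each $z\in U_i\cap U_j$, some neighbourhood $Q$ of $(z,0)$ satisfies
$$\lambda_{i,n}(Q)\subset\lambda_{j,n}(U_j\times\mathbb B^m)\quad\text{for all large }n. \tag{1}$$

We call $M$ a *tube limit* of a vector bundle $E\to Z$ if there is an absorbing sequence $E_U(1)\to M$ over every open $U\Subset Z$. This does not depend on the metric.

If $\lambda_n$ is absorbing over $U$ and $U'\Subset U$, then a subsequence of the sets $\lambda_n(E_{U'}(1/2))$ increases to $\pi^{-1}(U')$. So in both cases $\pi$ is a surjective submersion and a *global* weak vector bundle in the sense of [FP]. Each fibre is an increasing union of $m$-balls and has zero Kobayashi pseudodistance.

**Theorem A.** *$M$ has an exhaustion satisfying (F) if and only if it is a coherent weak bundle $\pi:M\to Z$ over a Kobayashi hyperbolic manifold. In that case:*

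1. *$\kappa_M=\pi^*\kappa_Z$ and $k_M=\pi^*k_Z$. Hence $\pi$ is the quotient by the relation $k_M=0$, and the corank is the constant $m=d-\dim Z$.*
2. *If $\inf_p\liminf_n e_{M_n}(p)>0$, then $Z$ is complete hyperbolic.*
3. *The manifolds occurring with $m=1$ are exactly the holomorphic fibre bundles with fibre $\mathbb C$ over hyperbolic manifolds.*

**Theorem B.** *$M$ has an exhaustion satisfying (S) if and only if it is a tube limit of the normal bundle $N_Z$ of a holomorphic retract $Z$ of a bounded domain in $\mathbb C^d$. In that case:*

1. *$\pi$ is the map of Theorem A, and it is a homotopy equivalence.*
2. *The $M_n$ can be chosen pseudoconvex if and only if $Z$ is Stein.*
3. *For $m=1$, the tube limits of $N_Z$ are exactly the $\mathbb C$-bundles over $Z$ that are isomorphic to the canonical bundle $\omega_Z$ over every relatively compact open set.*

Under the hypothesis of [FP], even without $M_n\Subset M_{n+1}$, more is true.

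**Theorem C.** *Assume (U). There is a bounded domain $\Omega\subset\mathbb C^d$ with $s_\Omega\ge r$, and a holomorphic retract $Z$ of $\Omega$, such that $M$ is a tube limit of $N_Z$. The base $Z$ is Stein and complete hyperbolic.*

*If $m=1$, then $M$ is a holomorphic line bundle over $Z$ and is Stein. It is $\omega_Z$ if $H_1(M,\mathbb Z)$ is finitely generated. It is $Z\times\mathbb C$ if $d=2$ or if all $M_n$ are contractible.*

For $m=0$ this gives $M\cong\Omega$, and for $m=d$ it gives a union of balls, as in [FP].

Bounded convex domains in $\mathbb C^d$ have a common squeezing constant [NA]. So every corank one increasing union of copies of bounded convex domains is a product $Z\times\mathbb C$. The domains may vary and need not be smooth.

The three classes of manifolds are different. By the theorems, $(\Delta\setminus\{0\})\times\mathbb C^m$ admits (S) but not (U). If $\Sigma$ is a compact curve of genus at least two, $\Sigma\times\mathbb C^m$ admits (F) but not (S).

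Section 7 shows that the line bundle in Theorem C can be nontrivial, that local triviality fails for every $m\ge2$, and that (S) cannot be assumed merely on an open set. For (U) we give a necessary condition on the base (Theorem C) and a sufficient one (Proposition 5), but not an exact description of the possible bases.

The limit map $\alpha$ and its fixed point set in Lemma 2 come from [FS] and are also used in [FP]. The corank one argument follows the approach of [FS]. The main additions are the tube coordinates in Lemma 2, the disc lifting in Lemma 3, the limit domain in Section 6, and the converses.

## 2. Standard facts

Convergence is locally uniform, and sequences need only be defined for large $n$. If relatively compact domains eventually contain every compact subset of $M$, then a subsequence is an exhaustion with $M_n\Subset M_{n+1}$. See [K] for the Kobayashi metric and [Fs] for Stein theory.

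**(P1)** $k_X$ is continuous and is the integrated form of $\kappa_X$, so its balls are domains. If $X$ is hyperbolic, $k_X$ induces its topology. If $X$ is complete hyperbolic, closed balls are compact. For an exhaustion, $k_{M_n}\downarrow k_M$.

**(P2)** If a domain $W\subset X$ contains $B_X(x,2R)$, then
$$k_W(x,y)\le \coth(R)\,k_X(x,y)\qquad\text{for } y\in B_X(x,R).$$
Indeed, a curve from $x$ of length less than $R$ stays in $B_X(x,R)$. A holomorphic disc centred on that curve maps $\Delta(\tanh R)$ into $W$. So $\kappa_W\le\coth(R)\kappa_X$ along the curve.

**(P3)** (Hurwitz.) A limit of embeddings of a connected manifold is an embedding if its Jacobian is nonzero somewhere.

**(P4)** (Rouché.) Let holomorphic maps $F_n$ converge to an embedding $F:X\to Y$. If $X'\Subset X$ is open and $L\subset F(X')$ is compact, then for large $n$ the map $F_n$ is injective on $X'$ and $F_n(X')\supset L$.

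## 3. Limits of embeddings

For a locally closed complex submanifold $S\subset\mathbb C^d$, write $[v]_a$ for the class of $v\in\mathbb C^d$ in the fibre $\mathbb C^d/T_aS$ of $N_S$.

**Lemma 1.** *Let $\alpha$ be a holomorphic retraction of a neighbourhood of $S$ onto $S$. Then*
$$\Theta(z)=[z-\alpha(z)]_{\alpha(z)}$$
*maps a neighbourhood of $S$ biholomorphically onto a neighbourhood of the zero section of $N_S$.*

*Proof.* $\Theta$ identifies $S$ with the zero section. At $a\in S$ its differential is $v\mapsto(d\alpha_a v,[v]_a)$, which is invertible. Apply the inverse function theorem along $S$, as in the tubular neighbourhood theorem. ∎

**Lemma 2.** *Let $W\subset M$ be a domain and $G\subset\mathbb C^d$ an open set. Let $\psi_n:W_n\to\mathbb C^d$ be embeddings of open sets $W_n\subset M$, with inverses $\phi_n$. Assume that:*

- *each compact subset of $W$ lies in $W_n$ for large $n$, and $\psi_n\to\psi$ on $W$;*
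- *each compact subset of $G$ lies in $\psi_n(W\cap W_n)$ for large $n$, and $\alpha_n:=\psi\circ\phi_n\to\alpha$ on $G$;*
- *$S:=\psi(W)\cap G$ is nonempty.*

*Then:*

*(a) $S$ is a closed complex submanifold of $G$ of pure dimension, and $\alpha$ retracts $\alpha^{-1}(G)$ onto $S$.*

*(b) For a suitable metric on $N=N_S$, the map $\psi:\psi^{-1}(G)\to S$ has an absorbing sequence $\lambda_n:N_U(1)\to W\cap W_n$ over every open $U\Subset S$.*

*(c) For $a\in U$ and $\varepsilon\in(0,1]$, some neighbourhood $V$ of $a$ in $\mathbb C^d$ satisfies $\phi_n(V)\subset\lambda_n(N_U(\varepsilon))$ for all large $n$.*

*Proof.* (a) Passing to the limit in $\alpha_n\circ\psi_n=\psi$ shows that $\alpha$ fixes $S$ pointwise. Let $k$ be the maximal rank of $\psi$. It is attained on a dense open subset of $W$. The maps $\alpha_n$ and $\alpha$ have rank at most $k$.

Let $a\in\overline S\cap G$, so $\alpha(a)=a$. The map $I-d\alpha_a$ is injective on $\ker d\alpha_a$, so it has rank at least $d-k$. Hence $d-k$ components of $z-\alpha(z)$ define a connected $k$-dimensional submanifold $A\ni a$ of a neighbourhood $O_a\subset G$, and $S\cap O_a\subset A$.

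The nonempty open set $\psi^{-1}(O_a)$ contains points of rank $k$. So $S$ contains a nonempty open subset of $A$, and $\alpha|_A=\mathrm{id}$ by the identity theorem.

Let $A'\Subset A$ be a neighbourhood of $a$ in $A$. For large $n$,
$$\alpha_n(A')\subset\psi(W)\cap O_a=S\cap O_a\subset A.$$
Since $\alpha_n|_{A'}\to\mathrm{id}$, (P4) shows that $\alpha_n(A')$ contains a neighbourhood of $a$ in $A$. Thus $a\in S$ and $S=A$ near $a$.

Finally, $\alpha$ takes values in $\overline{\psi(W)}$, and $\overline{\psi(W)}\cap G=S$. This proves (a).

(b), (c) By Lemma 1, $\Theta$ is an embedding on some neighbourhood $O\subset\alpha^{-1}(G)$ of $S$. We restrict it to $O$. Choose the metric so that $\Theta(O)$ contains all vectors of length at most one. Given $U\Subset S$, choose an open $O'\Subset O$ containing $\Theta^{-1}(\overline{N_U(1)})$.

On each compact subset of $O$, the map $\alpha_n$ eventually takes values in $G\cap\psi(W)=S$. Hence
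$$\Theta_n(z)=[z-\alpha_n(z)]_{\alpha_n(z)}$$
is defined there, and $\Theta_n\to\Theta$. By (P4), for large $n$ we can put
$$\lambda_n=\phi_n\circ(\Theta_n|_{O'})^{-1}\quad\text{on }N_U(1).$$
The base point of $\Theta_n(z)$ is $\alpha_n(z)=\psi(\phi_n(z))$. So $\psi\circ\lambda_n$ is the bundle projection.

For (c), take $a\in V\Subset\Theta^{-1}(N_U(\varepsilon))$. For large $n$ we have $\Theta_n(V)\subset N_U(\varepsilon)$, and $\phi_n=\lambda_n\circ\Theta_n$ on $V$.

If $K\subset\psi^{-1}(U)$ is compact, finitely many such sets $V$ cover $\psi(K)$. They also cover $\psi_n(K)$ for large $n$. Hence $K\subset\lambda_n(N_U(\varepsilon))$ for large $n$, and the sequence is absorbing. ∎

## 4. Lifting discs

**Lemma 3.** *Let $\pi:M\to Z$ be a coherent weak bundle, and let $g:\Delta(t)\to Z$ be holomorphic, where $t>1$. Let $v\in T_xM$ satisfy $\pi(x)=g(0)$ and $d\pi(v)=g'(0)$. Then there is a holomorphic $\tilde g:\Delta\to M$ with $\pi\circ\tilde g=g$, $\tilde g(0)=x$ and $\tilde g'(0)=v$.*

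*Consequently $\kappa_M=\pi^*\kappa_Z$ and $k_M=\pi^*k_Z$.*

*Proof.* We reduce to a nonlinear Cousin problem and solve it by iteration.

**Step 1: almost trivial transition maps.** After decreasing $t$, finitely many $U_i$ cover the image of $g$, with $g(0)\in U_0$. Define $h_{ij,n}$ by
$$\lambda_{j,n}(z,w)=\lambda_{i,n}\bigl(z,h_{ij,n}(z,w)\bigr).$$
By (1), every point of $(U_i\cap U_j)\times\{0\}$ has a neighbourhood on which these maps are eventually defined. They are bounded by one. Pass to a subsequence so that $h_{ij,n}\to h_{ij}$ near that set.

The fibre coordinates of a fixed point of $M$ over $z$ tend to zero in both charts. Therefore $h_{ij}(z,0)=0$. It follows that $A_{ij}(z)=\partial_wh_{ij}(z,0)$ is a holomorphic $GL_m$-valued cocycle. Holomorphic vector bundles over a disc are trivial, so $A_{ij}\circ g=P_i^{-1}P_j$ with holomorphic $P_i:g^{-1}(U_i)\to GL_m$.

Choose open sets $V_i\Subset g^{-1}(U_i)$ covering $\overline\Delta$, with $0\in V_0$. Choose smooth $\chi_i\ge0$ with compact support in $V_i$ and $\sum\chi_i=1$ on $\Delta$. Below, $C$ denotes constants depending only on the $V_i$ and $\chi_i$. Put
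$$\Lambda_i(\zeta,w)=\lambda_{i,n}\bigl(g(\zeta),P_i(\zeta)^{-1}w\bigr),\qquad H_{ij}(\zeta,w)=P_i(\zeta)\,h_{ij,n}\bigl(g(\zeta),P_j(\zeta)^{-1}w\bigr).$$
Then $\Lambda_j(\zeta,w)=\Lambda_i(\zeta,H_{ij}(\zeta,w))$.

Given $\eta\in(0,1)$, there is $\delta>0$ such that for large $n$ these maps are defined for $|w|<3\delta$, and
$$\|\partial_wH_{ij}-I\|\le\eta\quad\text{on }(V_i\cap V_j)\times\mathbb B^m(3\delta). \tag{2}$$
Moreover $\sup|H_{ij}(\cdot,0)|\to0$ as $n\to\infty$. We take $n$ so large that this supremum is less than $\delta$.

**Step 2: reducing the error.** Consider tuples $w=(w_i)$ of holomorphic maps $V_i\cap\Delta\to\mathbb C^m$ with supremum norm $\|w\|\le\delta$. Define the error $c=c(w)$ by
$$c_{ij}=H_{ij}(\zeta,w_j)-w_i.$$
If $c=0$, the maps $\Lambda_i(\zeta,w_i(\zeta))$ glue to a lift of $g$.

On triple overlaps, $H_{il}(\zeta,w_l)=H_{ij}(\zeta,w_j+c_{jl})$, where $|w_j+c_{jl}|<3\delta$. So (2) gives
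$$|c_{il}-c_{ij}-c_{jl}|\le\eta\|c\|. \tag{3}$$
On $V_i\cap\Delta$ put
$$u_i=\sum_l\chi_lc_{il},\qquad f_i=\partial_{\bar\zeta}u_i=\sum_l(\partial_{\bar\zeta}\chi_l)c_{il}.$$
Since $\sum\chi_l=1$, (3) implies that on overlaps
$$|u_i-u_j-c_{ij}|\le\eta\|c\|,\qquad |f_i-f_j|\le C\eta\|c\|.$$
Extend $f_i$ to $\Delta$ by setting it equal to $\sum_l\chi_lf_l$ outside $V_i$. The second estimate then holds on all of $\Delta$.

The Cauchy–Green operator $T$ on $\Delta$ is bounded in the supremum norm and satisfies $\partial_{\bar\zeta}Tf=f$ for bounded measurable $f$. Thus $y_i=u_i-Tf_i$ is holomorphic on $V_i\cap\Delta$. Subtract from every $y_i$ the first order Taylor polynomial of $y_0$ at $0$. Using Cauchy's estimate, we obtain
$$\|y\|\le C\|c\|,\qquad |y_i-y_j-c_{ij}|\le C\eta\|c\|,\qquad y_0(0)=y_0'(0)=0.$$
If $\|w+y\|\le\delta$, then (2) gives
$$|c_{ij}(w+y)|\le|c_{ij}+y_j-y_i|+\eta\|y\|\le C\eta\|c\|.$$
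Fix $\eta$ with $C\eta\le1/2$, and then fix $\delta$.

**Step 3: iteration.** Let $q_n$ be the affine map $\mathbb C\to\mathbb C^m$ for which $\Lambda_0(\zeta,q_n(\zeta))$ has value $x$ and derivative $v$ at $0$. The fibre component of $\lambda_{0,n}^{-1}$ tends to zero uniformly near $x$, so $q_n\to0$.

Start with $w_i=q_n$ for all $i$. For large $n$ we have $\|w\|+2C\|c(w)\|\le\delta$. Step 2 can then be repeated indefinitely, at least halving the error each time. The tuples converge to one with zero error, and the 1-jet of $w_0$ at $0$ is unchanged. This gives $\tilde g$.

**Step 4: the metrics.** Apply this to $\zeta\mapsto g(s\zeta)$, for any holomorphic $g:\Delta\to Z$, and let $s\uparrow1$. We get $\kappa_M\le\pi^*\kappa_Z$.

Since $k_M$ vanishes on fibres, it descends to a pseudodistance on $Z$. By lifting, holomorphic discs in $Z$ are non-expanding for this pseudodistance, so it is at most $k_Z$. The reverse inequalities hold for every holomorphic map. ∎

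## 5. Proof of Theorem A

### From (F) to a coherent weak bundle

Let $Z$ be the metric space obtained from $(M,k_M)$ by identifying points at distance zero. Let $\pi$ be the quotient map. The space $Z$ is connected and separable.

**Local limits.** Fix $p\in M$. By (F), there are $R>0$ and embeddings $\phi_n:\mathbb B^d\to M_n$ with $\phi_n(0)=p$ and
$$W_n:=\phi_n(\mathbb B^d)\supset B_{M_n}(p,R).$$
Put $\psi_n=\phi_n^{-1}$, $W=B_M(p,R)$ and $G=\mathbb B^d(\tanh R)$. The balls $B_{M_n}(p,R)$ increase to $W$, and $\phi_n(G)\subset W$. By Montel's theorem, Lemma 2 applies to a subsequence.

Since $\psi(p)=0$, the maximum principle gives $\psi(W)\subset\mathbb B^d$. The maps $\phi_n$ and $\psi$ are non-expanding, so
$$k_M(x,y)\le k_{\mathbb B^d}(\psi(x),\psi(y))\le k_W(x,y)\qquad(x,y\in W). \tag{4}$$
The set $W$ is a union of fibres of $\pi$, and $\pi(W)$ is open. By (4) and (P2), $\psi=\hat\psi\circ\pi$ for a homeomorphism $\hat\psi:\pi(W)\to\psi(W)$. In particular, $\hat\psi$ identifies an open subset of $Z$ with the manifold $S=\psi(W)\cap G$.

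**The complex structure.** By (4), $\psi^{-1}(G)$ contains $B_W(p,R)$. This neighbourhood of $p$ does not depend on the subsequence. Cover $M$ by countably many such neighbourhoods, and choose one diagonal subsequence for all of them.

The resulting charts on $Z$ are compatible. Indeed, a transition map is locally of the form $a\mapsto\psi'(\lambda_n(0_a))$, where $\psi'$ is the limit map of the second chart. So $Z$ is a connected complex manifold and $\pi$ is holomorphic.

Trivialize the normal bundles in Lemma 2 near the closures of small coordinate balls $U_i$. Scale the frames so that
$$N_{U_i}(\varepsilon_i)\subset U_i\times\mathbb B^m\subset N_{U_i}(1)$$
for some $\varepsilon_i>0$. We obtain absorbing sequences $\lambda_{i,n}:U_i\times\mathbb B^m\to M_n$ over a cover of $Z$.

**Coherence.** Let $z\in U_i\cap U_j$ and $x\in\pi^{-1}(z)$. Let $p,R,\psi_n,W_n$ be the data defining $\lambda_{j,n}$. Choose $t>0$ with $k_M(p,x)+2t<R$. For large $n$ we have $B_{M_n}(x,2t)\subset W_n$, so (P2) gives
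$$k_{\mathbb B^d}(\psi_n(x),\psi_n(y))\le\coth(t)\,k_{M_n}(x,y)\qquad(y\in B_{M_n}(x,t)).$$
By Lemma 2(c), there is therefore $\eta>0$ with
$$B_{M_n}(x,\eta)\subset\lambda_{j,n}(U_j\times\mathbb B^m)\quad\text{for large }n.$$
On the other hand, $\lambda_{i,n}$ is a non-expanding map into $M_n$, and $\lambda_{i,n}^{-1}(x)\to(z,0)$. So it eventually maps a fixed neighbourhood of $(z,0)$ into $B_{M_n}(x,\eta)$. This proves (1).

Lemma 3 now gives assertion 1. It also shows that $k_Z$ is the metric defining $Z$. Hence $Z$ is hyperbolic.

**Completeness.** Under the hypothesis of assertion 2, one $R$ works for all $p$. Put $\eta=(R/2)\tanh(R/2)$. For any $p$, construct $\psi$ and $S$ as above. By (4) and (P2), the closed $\eta$-ball about $\pi(p)$ lies in
$$\hat\psi^{-1}\bigl(S\cap\overline{\mathbb B^d(\tanh(R/2))}\bigr).$$
This set is compact because $S$ is closed in $G$. All closed $\eta$-balls are thus compact, so $Z$ is complete.

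### The converse

Let $\pi$ be a coherent weak bundle over a hyperbolic $Z$. After refining, the cover $(U_i)_{i\ge1}$ is locally finite and consists of relatively compact sets. Choose open sets $V_i\Subset U_i$ that still cover $Z$.

By (1) and compactness, there are $\delta_i\in(0,1)$ and $n_i\ge i$ such that
$$\lambda_{i,n}\bigl((V_i\cap V_j)\times\mathbb B^m(\delta_i)\bigr)\subset\lambda_{j,n}(U_j\times\mathbb B^m)$$
whenever $n\ge n_i$ and $V_i\cap V_j\ne\emptyset$. Let $M_n$ be the component, containing a fixed base point, of
$$\bigcup_{i:\,n_i\le n}\lambda_{i,n}\bigl(V_i\times\mathbb B^m(\delta_i)\bigr).$$
These relatively compact domains eventually contain every connected compact set through the base point. So a subsequence is an exhaustion.

Fix $p\in M$. Choose $j$ and a coordinate unit ball $V\subset V_j$ centred at $\pi(p)$. In the coordinates given by $\lambda_{j,n}$, for large $n$,
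$$V\times\mathbb B^m(\delta_j)\subset M_n\cap\pi^{-1}(V)\subset V\times\mathbb B^m,$$
and $p=(0,w_n)$ with $w_n\to0$.

Since $Z$ is hyperbolic, $B_Z(\pi(p),2R)\subset V$ for some $R>0$. Hence $B_{M_n}(p,2R)\subset V\times\mathbb B^m$. By (P2),
$$k_{V\times\mathbb B^m}(p,y)\le\coth(R)\,k_{M_n}(p,y)\qquad(y\in B_{M_n}(p,R)).$$
So for some $\eta>0$ independent of $n$, the ball $B_{M_n}(p,\eta)$ lies in the Euclidean ball of radius $\delta_j/2$ about $(0,w_n)$. For large $n$ that Euclidean ball lies in $M_n$. Thus $e_{M_n}(p)\ge\tanh\eta$, which proves (F).

### Corank one

Let $\lambda_n:U\times\Delta\to M$ be absorbing, and let $F_n$ be the fibre component of $\lambda_n^{-1}$. Fix $n_0$, and put $\sigma(z)=\lambda_{n_0}(z,0)$ and $\xi(z)=\partial_w\lambda_{n_0}(z,0)$. Define
$$\Phi_n(x)=\frac{F_n(x)-F_n(\sigma(\pi x))}{dF_n(\xi(\pi x))}.$$

Given a compact $K\subset\pi^{-1}(U)$, choose $l$ with $K\cup\sigma(\pi K)\subset\lambda_l(U\times\Delta(1/4))$. For $z\in\pi(K)$ and large $n$, the function $w\mapsto\Phi_n(\lambda_l(z,w))$ is univalent on $\Delta(1/2)$. It vanishes at a point of $\Delta(1/4)$, where its derivative is $1/dF_l(\xi(z))$. By Koebe's distortion theorem, the $\Phi_n$ are uniformly bounded on $K$.

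A subsequence therefore converges on $\pi^{-1}(U)$ to a function $\Phi$ with $d\Phi(\xi)=1$. By Hurwitz's theorem, $\Phi$ is injective on each fibre. The image of a fibre is a simply connected plane domain with zero Kobayashi pseudodistance, so it is $\mathbb C$. Thus $(\pi,\Phi):\pi^{-1}(U)\to U\times\mathbb C$ is biholomorphic.

Conversely, the trivializations $\tau_i:U_i\times\mathbb C\to M$ of a $\mathbb C$-bundle have affine transition maps. So the absorbing sequences $\lambda_{i,n}(z,w)=\tau_i(z,nw)$ satisfy (1). This completes the proof of Theorem A. ∎

## 6. Proofs of Theorems B and C

**Lemma 4.** *Let $M$ be a tube limit of $E\to Z$. Let $D\subset E_Z(1)$ be a domain containing the zero section, with an exhaustion $D_n\Subset D_{n+1}$. There are embeddings $\mu_n:D_n\to M$ whose images are relatively compact and eventually contain every compact set, and such that $\mu_n^{-1}(x)\to0_{\pi(x)}$ for each $x\in M$.*

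*Proof.* Let $L_n$ be increasing compact sets whose interiors cover $M$. Let $Q_n=\{z:0_z\in\overline{D_{n-1}}\}$, which is compact. Choose $\varepsilon_n<1/n$ so that $D_n$ contains all vectors of length less than $\varepsilon_n$ over $Q_n$.

Choose $U\Subset Z$ with $\overline{D_n}\subset E_U(1)$. Some member $\lambda$ of an absorbing sequence over $U$ satisfies
$$L_n\cap\pi^{-1}(Q_n)\subset\lambda(E_U(\varepsilon_n)).$$
Put $\mu_n=\lambda|_{D_n}$. The sets $L_n\cap\pi^{-1}(Q_n)$ eventually contain every compact set, and the conclusions follow. ∎

### Proof of Theorem B

**The limit domain.** Assume (S) and fix $p$. Choose embeddings $\psi_n:M_n\to\mathbb B^d$ with $\psi_n(p)=0$ whose images $\Omega_n$ contain a fixed ball about $0$. The functions
$$\delta_n=\operatorname{dist}(\cdot,\mathbb C^d\setminus\Omega_n)$$
are 1-Lipschitz and vanish outside $\mathbb B^d$. Pass to a subsequence such that $\psi_n\to\psi$ on $M$ and $\delta_n\to\delta$ uniformly. Let $\Omega$ be the component of $\{\delta>0\}$ containing $0$. Each compact subset of $\Omega$ eventually lies in $\Omega_n$.

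We claim that $\psi(M)\subset\Omega$. The set $A=\{x:\delta(\psi(x))>0\}$ is open and contains $p$. By connectedness, it suffices to show that $A$ is closed.

Let $x\in\overline A$. By (S) at $x$, there are $t>0$ and embeddings $\gamma_n:M_n\to\mathbb B^d$ with $\gamma_n(x)=0$ and $\gamma_n(M_n)\supset\mathbb B^d(t)$. By equicontinuity, some $y\in A$ satisfies $|\gamma_n(y)|\le t/2$ for large $n$. Along a further subsequence, $\gamma_n(y)\to b$ and
$$T_n:=\psi_n\circ\gamma_n^{-1}\to T\quad\text{on }\mathbb B^d(t).$$

Since $y\in A$, the inverse maps $\gamma_n\circ\psi_n^{-1}$ are defined and bounded by one on balls of a fixed radius about $\psi_n(y)$. Cauchy's estimates give $\det T'(b)\ne0$. By (P3), $T$ is an embedding. By (P4), along the subsequence the sets $\Omega_n$ eventually contain a fixed ball about $T(0)=\psi(x)$. Hence $x\in A$, proving the claim.

**The tube structure.** Pass to a subsequence such that $\alpha_n=\psi\circ\psi_n^{-1}\to\alpha$ on $\Omega$. Apply Lemma 2 with $W=M$, $W_n=M_n$ and $G=\Omega$. It shows that $Z=\psi(M)$ is a closed connected submanifold of $\Omega$, that $Z$ is a retract of a component of $\alpha^{-1}(\Omega)$, and that $M$ is a tube limit of $N_Z$.

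If the $M_n$ are pseudoconvex, then $-\log\delta=\lim(-\log\delta_n)$ is a plurisubharmonic exhaustion function on $\Omega$. So $\Omega$ and $Z$ are Stein.

**The converse.** Let $M$ be a tube limit of $N_Z$, where $Z$ is a holomorphic retract of a bounded domain. By Lemma 1, some connected neighbourhood $D\subset N_Z(1)$ of the zero section is biholomorphic to a bounded domain in $\mathbb C^d$. We identify it with that domain.

Apply Lemma 4 and put $M_n=\mu_n(D_n)$, passing to a nested subsequence. Then
$$\liminf_n s_{M_n}(x)=\liminf_n s_{D_n}(\mu_n^{-1}(x))\ge\frac{\operatorname{dist}(0_{\pi(x)},\partial D)}{\operatorname{diam}D}>0.$$
This is (S).

By Siu's theorem, a Stein submanifold has a basis of Stein neighbourhoods. So if $Z$ is Stein, then $D$ and the $D_n$ can be chosen pseudoconvex.

**The remaining assertions.** The base $Z$ is hyperbolic and $k_M$ vanishes on the fibres. So the fibres are the classes of the relation $k_M=0$. Thus $\pi$ agrees with the submersion of Theorem A up to a biholomorphism of the base. In particular $Z$ is independent of the exhaustion, and assertion 2 follows from the above.

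For $U\Subset Z$, the set $\pi^{-1}(U)$ is an increasing union of ball bundles over $U$. Hence $\pi^{-1}(U)\to U$ is a weak homotopy equivalence. Letting $U\uparrow Z$ and using Whitehead's theorem proves assertion 1.

Let $m=1$. Then $N_Z\cong\omega_Z$ by adjunction, and $M$ is an affine line bundle by Theorem A. Over $U\Subset Z$, the section $z\mapsto\lambda_n(0_z)$ makes it a line bundle, isomorphic to the vertical tangent bundle along that section. The differential of $\lambda_n$ identifies the latter with $N_Z|_U$.

Conversely, an isomorphism $N_Z|_U\to\pi^{-1}(U)$, precomposed with $v\mapsto nv$, gives an absorbing sequence. This proves assertion 3. ∎

### Proof of Theorem C

Use $\Omega$, $Z$, $\alpha_n$ and $\alpha$ from the preceding proof.

**The squeezing constant.** Let $a\in\Omega$ and $0<t<r$. By (U), there are embeddings $g_n:\Omega_n\to\mathbb B^d$ with $g_n(a)=0$ and $g_n(\Omega_n)\supset\mathbb B^d(t)$. Along a subsequence, $g_n\to g:\Omega\to\mathbb B^d$, and $g_n^{-1}\to h$ on $\mathbb B^d(t)$.

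Since $g'(a)h'(0)=I$, both limits are embeddings by (P3). By (P4), $\delta>0$ on the image of $h$. That image is connected and contains $a$, so it lies in $\Omega$. Hence $g\circ h=\mathrm{id}$, and $s_\Omega(a)\ge t$. Thus $s_\Omega\ge r$.

A bounded domain whose squeezing function has a positive lower bound is pseudoconvex [Y, DGZ1]. So $Z$ is Stein. It is complete hyperbolic by Theorem A.

**The retraction.** Given $z\in\Omega$, choose a domain $\Omega'\Subset\Omega$ containing $0$ and $z$. For large $n$, the map $\alpha_n$ sends $\Omega'$ into $Z$ and fixes $0$. Therefore
$$k_Z(0,\alpha_n(z))\le k_{\Omega'}(0,z).$$
Closed balls in $Z$ are compact, so $\alpha(z)\in Z$. Thus $\alpha$ retracts all of $\Omega$ onto $Z$.

**Corank one.** The obstruction to a section of the affine bundle $M\to Z$ lies in $H^1(Z,\mathcal O(L))$, where $L$ is its linear part. This group vanishes by Cartan's Theorem B. So $M\cong L$, and $M$ is Stein. By Oka's principle, $L$ is determined by $c_1(L)\in H^2(Z,\mathbb Z)$.

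If $d=2$, then $Z$ is an open Riemann surface. If all $M_n$ are contractible, then so are $M$ and $Z$. In both cases $L$ is trivial.

Finally, suppose $H_1(Z,\mathbb Z)=H_1(M,\mathbb Z)$ is finitely generated. By Theorem B, the class $c=c_1(L\otimes\omega_Z^{-1})$ vanishes on each relatively compact open set. So it vanishes on all 2-cycles, with any coefficients.

By the universal coefficient theorem, $c$ lies in $\operatorname{Ext}(H_1(Z,\mathbb Z),\mathbb Z)$. This is the torsion subgroup of $H^2(Z,\mathbb Z)$, and it has finite order $q$. Since
$$H^2(Z,\mathbb Z/q)=\operatorname{Hom}(H_2(Z,\mathbb Z/q),\mathbb Z/q),$$
the class $c$ vanishes modulo $q$. Hence $c=qc'$ for some class $c'$, which must be torsion. So $c=0$ and $L\cong\omega_Z$. ∎

## 7. Sharpness

We first show that many tube limits satisfy the exact hypothesis of [FP].

**Proposition 5.** *Let $Y\subset\mathbb C^d$ be a locally closed Stein submanifold. Let $\rho$ be a smooth strictly plurisubharmonic exhaustion function on $Y$ with regular value $0$, and let $Z$ be a component of $\{\rho<0\}$. Then every tube limit of $N_Z$ has an exhaustion satisfying (U) with $M_n\Subset M_{n+1}$.*

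*Proof.* By the theorems of Siu and Docquier–Grauert, $Y$ is a holomorphic retract of a neighbourhood. Lemma 1 identifies a neighbourhood of the zero section of $N_Y$ with an open subset of $\mathbb C^d$.

Choose finitely many holomorphic sections $\ell_j$ generating $N_Y^*$, and put
$$D^t=\Bigl\{v\in N_Z:\ \rho+A\sum_j|\ell_j(v)|^2<-t\Bigr\}.$$
Fix $A$ large. For small $t\ge0$, these are bounded strictly pseudoconvex domains in $\mathbb C^d$ whose smooth boundaries vary smoothly with $t$. By Lemma 4, it suffices to bound $s_{D^t}$ below, uniformly for small $t$. We use the tangent ball method of [DGZ2].

Suppose that $t_j\to0$ and $s_{D^{t_j}}(q_j)\to0$. A subsequence of $q_j$ converges to a point $\zeta$, which must lie in $\partial D^0$. By [DFW], some embedding of a neighbourhood of $\overline{D^0}$ maps $\zeta$ to the unit sphere and the rest of $\overline{D^0}$ into $\mathbb B^d$. We work in these coordinates.

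Let $\zeta_j\in\partial D^{t_j}$ be nearest to $q_j$. The principal curvatures of $\partial D^0$ at $\zeta$ are at least one. So for large $j$, the domain $D^{t_j}$ lies between two balls tangent to it at $\zeta_j$. The outer ball has radius $2$, and the inner ball has a fixed positive radius.

Normalize the outer ball to be $\mathbb B^d$, with $\zeta_j=e_1$ and $q_j=(1-\varepsilon_j)e_1$, where $\varepsilon_j\to0$. The inner ball becomes
$$\{|z-e_1|^2<2a\operatorname{Re}(1-z_1)\}$$
with $a>0$ fixed. For $c\le1/2$, an automorphism of $\mathbb B^d$ taking $0$ to $q_j$ maps $\mathbb B^d(c)$ into
$$\{(z_1,z'):\ |z_1-1+\varepsilon_j|\le4c\varepsilon_j,\ |z'|^2\le8c^2\varepsilon_j\}.$$
If $c\le1/8$ and $16c^2<a$, this set lies in the inner ball for large $j$. Hence $s_{D^{t_j}}(q_j)\ge c$, a contradiction. ∎

**Example 1: the line bundle can be nontrivial.** By Oka's principle, $(\mathbb C^*)^4$ carries a holomorphic line bundle $E$ with $c_1(E)^2\ne0$ in real cohomology. A generic section is transverse to zero, with smooth zero set $Y$ and $N_Y\cong E|_Y$.

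The Gysin map sends $c_1(N_Y)$ to $c_1(E)^2$. So $c_1(N_Y)$ is nonzero on a 2-cycle in some component of $Y$. Choose $Z$ as in Proposition 5 containing this cycle.

Then $M=N_Z\cong\omega_Z$ satisfies the hypothesis of [FP], and this line bundle is nontrivial. In particular, $Z$ is not biholomorphic to a domain in $\mathbb C^3$.

Nor is $M$ biholomorphic to any product $Z'\times\mathbb C$. Each line of such a product would map injectively into, hence onto, a fibre of $\pi$. The vertical tangent bundle $\pi^*N_Z$ would then be trivial.

**Example 2: local triviality fails for every $m\ge2$.** Fornæss [Fo] constructed a domain $X\subset\mathbb C^m$, not biholomorphic to $\mathbb C^m$, that has $k_X\equiv0$ and is an increasing union of balls $f_n(\mathbb B^m)$. Arrange that $f_n(0)=0$. Then $f_n^{-1}\to0$ on $X$ by (P1). Put
$$M=\{(t,\zeta)\in\Delta\times\mathbb C^m:t\zeta\in X\},\qquad\lambda_n(t,w)=\bigl(t,f_n(tw)/t\bigr),$$
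with the singularity at $t=0$ removed.

The fibre component of $\lambda_n^{-1}$ is $f_n^{-1}(t\zeta)/t$. It tends to zero locally uniformly, by the maximum principle. So $M$ is a tube limit of $\Delta\times\mathbb C^m$. By Lemma 4, it is exhausted by relatively compact copies of the homogeneous domain $\Delta\times\mathbb B^m$, so (U) holds. The fibre over $0$ is $\mathbb C^m$, while every other fibre is biholomorphic to $X$.

**Example 3: (S) on an open set is not enough, even for pseudoconvex $M_n$.** Let
$$M=\{(x,y,w)\in\mathbb C^3:|x|<1,\ |xy|<1\}.$$
The corank is $1$ where $x\ne0$ and $2$ where $x=0$. Consider the automorphisms $\psi_n(x,y,w)=(x,u,v)$ of $\mathbb C^3$ given by
$$u=xy+e^{-2n}w,\qquad v=\frac1n\Bigl(-y+e^{-2n}\,\frac{e^{nx}-1}{x}\,w\Bigr).$$
They converge on $M$ to $(x,xy,0)$. Put
$$M_n=\{|x|<1-1/n,\ |xy|<1-1/n\}\cap\psi_n^{-1}(\Delta^3).$$
These are relatively compact pseudoconvex domains, and a subsequence exhausts $M$.

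Solving for $y$ gives
$$xy=(1-e^{-nx})u-nxe^{-nx}v.$$
Let $p=(x_0,y_0,w_0)\in M$ with $\operatorname{Re}x_0>0$. This formula shows that $\psi_n(M_n)\subset\Delta^3$ eventually contains a fixed neighbourhood of $(x_0,x_0y_0,0)$. Hence $\liminf_n s_{M_n}(p)>0$ throughout $M\cap\{\operatorname{Re}x>0\}$, although the corank of $M$ is not constant.
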